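\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\def\co{\colon\thinspace}
\newcommand\Fl{\mathrm{Flux}}
\newcommand\FlJ{\mathrm{Flux}^X_J}
\newcommand\Symp{\mathrm{Symp}(\Sigma)}
\newcommand\Symps{\mathrm{Symp}(\Sigma,*)}
\newcommand\Sympo{\mathrm{Symp}_0(\Sigma)}
\newcommand\ISymps{\mathrm{ISymp}(\Sigma,*)}
\newcommand\Ham{\mathrm{Ham}(\Sigma)}
\newcommand\clM{\mathrm{Mod}(\Sigma)}
\newcommand\ptM{\mathrm{Mod}(\Sigma,*)}
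\newcommand\ai{\hat\imath}
\newcommand\angb[1]{\langle #1\rangle}

\title{Extended flux maps and the contracted Johnson homomorphism via Stokes's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Day showed that on a closed surface of genus at least two, three natural ways of extending the flux homomorphism differ by multiples of the contracted Johnson homomorphism.
We give short proofs of his formulas that use nothing about the Johnson homomorphism except its definition.
We also prove his hyperbolic splitting theorem without a presentation of the mapping class group, by an argument that includes genus two.
\end{abstract}

\section{Introduction}

\subsection{Background}
Fix a closed oriented surface $\Sigma$ of genus $g\geq2$, a point $*\in\Sigma$, and an area form $\omega$ of total area $g$.
Write $\Symp$ for the group of diffeomorphisms preserving $\omega$, and $\Sympo$ for the subgroup of those homotopic to the identity.
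The \emph{flux} $\Fl(\phi)\in H^1(\Sigma;\R)$ of $\phi\in\Sympo$ assigns to a loop the area that it sweeps out during a homotopy from the identity to $\phi$.
This defines a homomorphism, with kernel $\Ham$; see Section~10.2 of McDuff--Salamon~\cite{ms}.

An \emph{extended flux map} is a map $F\co\Symp\to H^1(\Sigma;\R)$ that agrees with $\Fl$ on $\Sympo$ and is a \emph{crossed homomorphism}:
\[F(\phi\psi)=F(\phi)+\phi_*F(\psi),\qquad\text{where }\phi_*=(\phi^{-1})^*.\]
Kotschick--Morita~\cite{km1} proved that such maps exist, and McDuff~\cite{mcd} wrote one down.
Day~\cite{day} compared extended flux maps with two crossed homomorphisms on the stabilizer $\Symps$ of the basepoint, and found that the differences are given by the Johnson homomorphism.
He also built an extended flux map from a hyperbolic metric.
The purpose of this paper is to give simpler proofs of these results.
We number the main statements as Day does, and we use none of the lemmas in his paper.

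\subsection{The two basepoint-preserving constructions}\label{ss:defs}
The first map depends on a homomorphism $s\co H_1(\Sigma;\Z)\to Z_1(\Sigma\setminus\{*\})$ that picks a cycle in each homology class.
For $\phi\in\Symps$, the \emph{area difference} $A_s(\phi)\in H^1(\Sigma;\R)$ is given by
\[A_s(\phi)([c])=\int_C\omega,\qquad \partial C=s(\phi_*^{-1}[c])-\phi_*^{-1}s([c]),\]
where the $2$--chain $C$ is required to miss $*$.

The second map uses the Jacobian $X=H_1(\Sigma;\R)/H_1(\Sigma;\Z)$.
The intersection form $\ai$ defines a translation-invariant symplectic form $\omega_X$ on $X$, and each $\phi\in\Symp$ induces a linear automorphism $\rho(\phi)$ of $(X,\omega_X)$.
By an \emph{Abel--Jacobi map} we mean any smooth map $J\co(\Sigma,*)\to(X,0)$ that induces the identity on $H_1$ and satisfies $J^*\omega_X=\omega$.
For $\phi\in\Symps$, the \emph{Jacobian flux} $\FlJ(\phi)\in H^1(\Sigma;\R)$ assigns to a loop the $\omega_X$--area that it sweeps out during a based homotopy from $J\circ\phi^{-1}$ to $\rho(\phi^{-1})\circ J$.

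\subsection{Comparison results}
Let $\ISymps$ consist of the elements of $\Symps$ that act trivially on homology, and let $p\co\Symps\to\ptM$ be the projection to the based mapping class group.
We write $\tau$ for the Johnson homomorphism, $\Phi\co\bigwedge^3H_1(\Sigma)\to H_1(\Sigma)$ for the contraction, and $D\co H^1(\Sigma;\R)\to H_1(\Sigma;\R)$ for Poincar\'e duality.
Their definitions are recalled in Section~\ref{se:prelim}.

\begin{maintheorem}[Day]\label{mt:flux}
For every $s$ and every extended flux map $F$,
\[A_s-F=\frac{g}{g-1}\,D^{-1}\circ\Phi\circ\tau\circ p\quad\text{on }\ISymps.\]
\end{maintheorem}

\begin{maintheorem}[Day]\label{mt:jac}
For every $s$ and every Abel--Jacobi map $J$,
\[A_s-\FlJ=D^{-1}\circ\Phi\circ\tau\circ p\quad\text{on }\ISymps.\]
\end{maintheorem}

\begin{maincorollary}[Day]\label{mc:ext}
If a crossed homomorphism $\epsilon\co\ptM\to H_1(\Sigma;\R)$ extends $\Phi\circ\tau$, then each of
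\[A_s-\frac{g}{g-1}D^{-1}\circ\epsilon\circ p\qquad\text{and}\qquad \FlJ-\frac{1}{g-1}D^{-1}\circ\epsilon\circ p\]
is the restriction to $\Symps$ of an extended flux map.
\end{maincorollary}

The second map appears in~\cite{day} with a plus sign.
Subtracting Theorem~\ref{mt:jac} from Theorem~\ref{mt:flux} shows that the sign must be as above.

Day treats the two theorems separately.
For the first he uses Hamiltonian point-pushing maps, the Birman exact sequence, Johnson's equivariance and evaluation of $\tau$, Morita's extension of $\tau$, and the uniqueness theorem of~\cite{km1}.
For the second he builds $2$--cycles in a mapping torus and finds their Poincar\'e duals.
A precursor of Theorem~\ref{mt:flux}, for compactly supported maps of an open surface, is in Section~4 of Kotschick--Morita~\cite{km2}.
It rests on Morita's computation of the twisted cohomology of the bounded mapping class group and its relation to $\tau$.

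We reverse the order.
The pairing of $\Phi\circ\tau$ with a cohomology class is the integral of an exact $3$--form over $[0,1]\times\Sigma$, and Stokes's theorem leaves two boundary terms, which are $A_s$ and $-\FlJ$.
This is Theorem~\ref{mt:jac}.
Theorem~\ref{mt:flux} then follows because
\[A_s+(g-1)F-g\,\FlJ\]
vanishes on maps homotopic to the identity, and so is a coboundary.
That last step is Morita's vanishing theorem~\cite{morita}, which we prove from Lickorish's generators so as to leave nothing hidden.

\subsection{The splitting via hyperbolic geometry}
Let $h$ be a hyperbolic metric whose area form is a constant multiple of $\omega$.
Day singles out certain area-preserving representatives of Dehn twists, which he calls \emph{symmetric} (Definition~\ref{de:symm}).

\begin{maintheorem}[Day, for $g\geq3$]\label{mt:split}
Let $g\geq2$.
For each mapping class $\psi\in\clM$, choose a representative $\sigma(\psi)$ that is a product of symmetric symplectic Dehn twists about simple closed $h$--geodesics and their inverses.
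Then $\hat\sigma_h(\psi)=\sigma(\psi)\Ham$ defines an injective homomorphism $\clM\to\Symp/\Ham$ that splits the projection and depends only on $h$.
\end{maintheorem}

Day's proof checks the relations of Gervais's presentation one at a time.
We exhibit an extended flux map that vanishes on every one of the twists.
The device is not ours: a primitive of $\omega$ on the tangent circle bundle defines Seidel's \emph{balanced} symplectomorphisms~\cite{seidel}, and these form a copy of $\clM$ modulo $\Ham$ (Auroux--Smith~\cite{as}, Lemma~2.21; see also the appendices of Abouzaid~\cite{ab}).
What we check is that Day's twists are balanced for the Levi-Civita connection.
A remark in~\cite{day} asserts that genus two is an exception; we address it in Remark~\ref{re:two}.

\subsection{Layout of the paper}
Conventions and the vanishing theorem are in Section~\ref{se:prelim}, and the crossed homomorphisms are set up in Section~\ref{se:maps}.
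Section~\ref{se:diff} proves Theorem~\ref{mt:jac}, Theorem~\ref{mt:flux} and Corollary~\ref{mc:ext}, in that order.
Section~\ref{se:hyp} proves Theorem~\ref{mt:split} and is independent of Section~\ref{se:diff}, apart from its closing remark.

\section{Preliminaries and Conventions}\label{se:prelim}

\subsection{Surfaces}
Put $H=H_1(\Sigma;\R)$.
Chains are piecewise smooth, and a product $[0,1]\times Y$ is oriented with the interval first.
Poincar\'e duality is normalized by
\[\angb{[\alpha],D[\beta]}=\int_\Sigma\alpha\wedge\beta,\qquad\text{equivalently}\qquad D^{-1}(a)=\ai(a,\cdot\,).\]
We use the standard consequences of Moser's theorem (\cite{ms}, Section~3.2).
Two area forms with the same integral differ by a diffeomorphism isotopic to the identity.
The map $\Symp\to\clM$ is onto, and each element of its kernel $\Sympo$ is joined to the identity by a smooth path in $\Symp$.
Since $\Sympo$ is transitive on $\Sigma$, we get
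\begin{equation}\label{eq:quot}
\Symps/N\cong\clM,\qquad\text{where }N=\Symps\cap\Sympo.
\end{equation}

\subsection{Mapping class groups}
The left Dehn twist $T_a$ acts on $H$ by $T_av=v+\ai(v,[a])[a]$.
Call an embedded pair of pants \emph{nonseparating} if its complement is connected.
We quote Lickorish's theorem (Farb--Margalit~\cite{fm}, Theorem~4.13) in the following form.
The group $\clM$ is generated by the twists about nonseparating curves $a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_{g-1}$, where the $[a_i]$ and $[b_i]$ are a basis of $H$, and $a_i,c_i,a_{i+1}$ bound a nonseparating pair of pants.

\begin{proposition}[Morita~\cite{morita}]\label{pr:morita}
Every crossed homomorphism $E\co\clM\to H$ is a coboundary $\psi\mapsto\psi v-v$.
\end{proposition}

The proof below is in the spirit of the winding number functions of Humphries--Johnson~\cite{hj}.
Villemoes~\cite{vi} makes a related computation for a surface with boundary.

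\begin{proof}
Let $a$ and $b$ be disjoint simple closed curves with $[a],[b]$ linearly independent.
Their twists commute, so $(T_b-1)E(T_a)=(T_a-1)E(T_b)$.
The left side is $\ai(E(T_a),[b])[b]$ and the right side is a multiple of $[a]$, so both vanish.
For a fixed nonseparating $a$, the classes of such $b$ span $[a]^\perp$.
Hence
\[E(T_a)=w(a)[a]\]
for a real number $w(a)$ that changes sign with the orientation of $a$.
Applying $E$ to $T_{\psi a}=\psi T_a\psi^{-1}$ gives $E(T_{\psi a})=\psi E(T_a)+(1-T_{\psi a})E(\psi)$, that is,
\[w(\psi a)=w(a)-\ai(E(\psi),[\psi a]).\]

Let $\kappa$ be the sum of $w$ over the oriented boundary of a nonseparating pair of pants.
This boundary is null-homologous, and $\clM$ is transitive on such pairs of pants, so the last formula shows that $\kappa$ is the same for all of them.
Now $\Sigma$ is a ring of $g-1$ twice-holed tori, and halving each of these cuts $\Sigma$ into $2g-2$ nonseparating pairs of pants.
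Each cutting curve occurs once with each orientation, so $(2g-2)\kappa=0$.

The coboundary of $v$ has $w(a)=\ai(v,[a])$.
After subtracting one, we may assume that all $w(a_i)$ and $w(b_i)$ are zero.
Then $\kappa=0$ gives $w(c_i)=0$, and $E$ vanishes on a generating set.
\end{proof}

\begin{corollary}\label{co:descend}
A crossed homomorphism $E\co\Symps\to H^1(\Sigma;\R)$ that vanishes on $N$ is a coboundary.
In particular it vanishes on $\ISymps$.
\end{corollary}

\begin{proof}
We have $E(\phi\nu)=E(\phi)$ for $\nu\in N$, so $D\circ E$ descends to $\clM$ by~\eqref{eq:quot}.
\end{proof}

\subsection{The Jacobian}\label{ss:jac}
Abel--Jacobi maps exist.
Indeed, for any complex structure on $\Sigma$ the classical one is a holomorphic immersion and $\omega_X$ is a K\"ahler form, so $\omega_X$ pulls back to an area form, of total area $g$.
Precompose with a diffeomorphism from Moser's theorem, and translate so that $*$ maps to $0$.

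Any two Abel--Jacobi maps $J_0,J_1$ are homotopic relative to $*$, since $J_1-J_0$ lifts to the vector space $H$.
Given such a homotopy $K$ and a $1$--cycle $c$, set
\[S(J_0,J_1)(c)=\int_{[0,1]\times c}K^*\omega_X.\]

\begin{lemma}\label{le:sweep}
This defines a class $S(J_0,J_1)\in H^1(\Sigma;\R)$ that is independent of $K$, and $S(J_0,J_2)=S(J_0,J_1)+S(J_1,J_2)$.
\end{lemma}

\begin{proof}
The integral vanishes on boundaries, by Stokes's theorem and the equality $J_0^*\omega_X=J_1^*\omega_X$.
If $K'$ is a second homotopy, then $K'-K$ vanishes on the connected set $(\{0,1\}\times\Sigma)\cup([0,1]\times\{*\})$, and so has a lift to $H$ vanishing there.
Scaling this lift deforms $K'$ to $K$ with the ends fixed, which leaves the integral unchanged.
Additivity comes from concatenating homotopies.
\end{proof}

\subsection{The Johnson homomorphism}
Like Day, we use the third definition in Johnson's survey~\cite{jo}.
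Let $\phi\in\ISymps$, and let $K\co[0,1]\times\Sigma\to X$ be a smooth based homotopy from $J$ to $J\circ\phi$.
It descends to the mapping torus in which $(1,q)$ is glued to $(0,\phi(q))$.
The image of the fundamental class is $\tau(p(\phi))\in H_3(X)=\bigwedge^3H_1(\Sigma)$.

The contraction is $\Phi(a\wedge b\wedge c)=\ai(a,b)c+\ai(b,c)a+\ai(c,a)b$.
Pairing this expression with a class in $H^1(X;\R)=H^*$ is the same as evaluating the wedge product of $\ai$ with that class on $a\wedge b\wedge c$.
So for every closed $1$--form $\tilde\alpha$ on $X$,
\begin{equation}\label{eq:tau}
\angb{[J^*\tilde\alpha],\Phi(\tau(p(\phi)))}=\int_{[0,1]\times\Sigma}K^*(\omega_X\wedge\tilde\alpha).
\end{equation}

\section{Constructions of crossed homomorphisms}\label{se:maps}
If a group acts on a manifold $Y$ and preserves an exact form $d\lambda$, where $\lambda$ is a $1$--form, then
\[\phi\mapsto[\lambda-\phi_*\lambda]\in H^1(Y;\R)\]
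is a crossed homomorphism, because $\lambda-\phi_*\psi_*\lambda=(\lambda-\phi_*\lambda)+\phi_*(\lambda-\psi_*\lambda)$.
Two of our three maps arise in this familiar way.

\subsection{The area difference}
On $\Sigma\setminus\{*\}$, which has the same $H^1$ as $\Sigma$, we can write $\omega=d\lambda$.
After adding a closed form to $\lambda$, we may assume that $\int_{s([c])}\lambda=0$ for all $[c]$.
Stokes's theorem turns the definition of $A_s(\phi)([c])$ into $-\int_{s([c])}\phi_*\lambda$.
Therefore
\begin{equation}\label{eq:A}
A_s(\phi)=[\lambda-\phi_*\lambda],
\end{equation}
and $A_s$ is a well-defined crossed homomorphism.
(This is the formula used in~\cite{km2} for open surfaces.)

\subsection{The Jacobian flux}
The group $\Symps$ acts on the set of Abel--Jacobi maps by $\phi\cdot J=\rho(\phi)\circ J\circ\phi^{-1}$.
Since $\rho(\phi)$ preserves $\omega_X$, we have $S(\phi\cdot J_0,\phi\cdot J_1)=\phi_*S(J_0,J_1)$.
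Composing the homotopy in Section~\ref{ss:defs} with $\rho(\phi)$ shows that
\[\FlJ(\phi)=S(\phi\cdot J,J).\]
By Lemma~\ref{le:sweep}, this is well defined, and it is a crossed homomorphism:
\[S(\phi\psi\cdot J,J)=\phi_*S(\psi\cdot J,J)+S(\phi\cdot J,J).\]
If $\phi\in\ISymps$, then acting by $\phi^{-1}$ gives
\begin{equation}\label{eq:FlJ}
\FlJ(\phi)=S(J,J\circ\phi).
\end{equation}

\subsection{An extended flux map from the circle bundle}\label{ss:circle}
Let $\pi\co U\to\Sigma$ be the circle bundle of oriented tangent directions, on which diffeomorphisms act by their derivatives.
Its Euler number is nonzero.
By the Gysin sequence, $\pi^*$ is an isomorphism on $H^1(\,\cdot\,;\R)$, and $\pi^*\omega=d\theta$ for some $1$--form $\theta$.
Following~\cite{seidel}, define a crossed homomorphism $F_\theta\co\Symp\to H^1(\Sigma;\R)$ by $\pi^*F_\theta(\phi)=[\theta-\phi_*\theta]$.
If $\tilde c$ is any loop in $U$ lying over a loop $c$, then
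\begin{equation}\label{eq:Ftheta}
F_\theta(\phi^{-1})([c])=\int_{\tilde c}\theta-\int_{\phi\circ\tilde c}\theta.
\end{equation}

\begin{lemma}\label{le:exists}
The map $F_\theta$ is an extended flux map.
\end{lemma}

\begin{proof}
Drag $\tilde c$ along an isotopy from the identity to $\phi\in\Sympo$.
By Stokes's theorem, the right side of~\eqref{eq:Ftheta} is minus the area swept out by $c$, which is $\Fl(\phi^{-1})([c])$.
\end{proof}

\section{Differences of the crossed homomorphisms}\label{se:diff}

\subsection{The Jacobian difference theorem}
We first recognize $A_s$ as a mean displacement.
This is a based form of the classical duality between flux and mass flow (see Fathi~\cite{fa}).

\begin{lemma}\label{le:mean}
Let $\phi\in\ISymps$, and let $\alpha$ be a closed $1$--form on $\Sigma$ that vanishes near $*$.
If $\phi^*\alpha-\alpha=df$ and $f(*)=0$, then
\[\angb{[\alpha],DA_s(\phi)}=\int_\Sigma f\omega.\]
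\end{lemma}

\begin{proof}
Both $\alpha$ and $f$ have compact support in $\Sigma\setminus\{*\}$, so we may integrate by parts there:
\[\int f\,d\lambda=-\int df\wedge\lambda=\int(\alpha-\phi^*\alpha)\wedge\lambda=\int\alpha\wedge(\lambda-\phi_*\lambda).\]
Now use~\eqref{eq:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:jac}]
Let $\phi$ and $K$ be as in~\eqref{eq:tau}.
Represent an arbitrary class in $H^1(X;\R)$ by a closed form $\tilde\alpha$ that vanishes near $0$, and put $\alpha=J^*\tilde\alpha$.
Regard $\alpha$ and $\omega$ also as forms on $[0,1]\times\Sigma$.
The homotopy formula of the Poincar\'e lemma gives
\[K^*\tilde\alpha=\alpha+df,\qquad K^*\omega_X=\omega+d\mu,\]
where $f$ and $\mu$ are obtained by integrating $\iota_{\partial_t}K^*\tilde\alpha$ and $\iota_{\partial_t}K^*\omega_X$ from time $0$ to time $t$.
Both vanish at time $0$.
At time $1$ we have $df_1=\phi^*\alpha-\alpha$ and $f_1(*)=0$, while $\mu_1$ is closed and represents $\FlJ(\phi)$ by~\eqref{eq:FlJ}.
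Since $\omega\wedge\alpha=0$,
\[K^*(\omega_X\wedge\tilde\alpha)=d\big(f\omega+\mu\wedge K^*\tilde\alpha\big).\]
By~\eqref{eq:tau}, Stokes's theorem and Lemma~\ref{le:mean},
\begin{align*}
\angb{[\alpha],\Phi(\tau(p(\phi)))}&=\int_\Sigma f_1\omega+\int_\Sigma\mu_1\wedge\phi^*\alpha\\
&=\angb{[\alpha],DA_s(\phi)}-\angb{[\alpha],D\,\FlJ(\phi)}.\qedhere
\end{align*}
\end{proof}

\subsection{The flux difference theorem}

\begin{lemma}\label{le:push}
Let $\phi_t$ be a smooth path in $\Symp$ from the identity to $\phi\in N$, and let $\gamma$ be the loop $t\mapsto\phi_t(*)$.
Then
\[A_s(\phi)=\Fl(\phi)-g\,D^{-1}[\gamma]\qquad\text{and}\qquad\FlJ(\phi)=\Fl(\phi)-D^{-1}[\gamma].\]
\end{lemma}

\begin{proof}
Let the vector fields $\xi_t$ generate $\phi_t$, so that $\Fl(\phi)=\int_0^1[\iota_{\xi_t}\omega]\,dt$.
The function in Lemma~\ref{le:mean} is
\[f=\int_0^1\alpha(\xi_t)\circ\phi_t\,dt-\int_\gamma\alpha.\]
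Each $\phi_t$ preserves $\omega$, the total area is $g$, and $\alpha(\xi_t)\,\omega=\alpha\wedge\iota_{\xi_t}\omega$.
So $\int_\Sigma f\omega=\angb{[\alpha],D\,\Fl(\phi)-g[\gamma]}$, which is the first formula.

For the second, compute~\eqref{eq:FlJ} with the based homotopy
\[K(t,q)=J(\phi_t(q))-J(\gamma(t)).\]
(Hain--Reed~\cite{hr} use such a translation to evaluate $\tau$ on point-pushing maps.)
For a loop $c(x)$, write $k(t,x)=J(\phi_t(c(x)))$.
The area that $c$ sweeps out under $K$ is
\[\iint\ai(\partial_tk,\partial_xk)\,dx\,dt-\iint\ai\big((J\circ\gamma)'(t),\partial_xk\big)\,dx\,dt.\]
The first integral is $\Fl(\phi)([c])$, because $J^*\omega_X=\omega$.
The second is $\ai([\gamma],[c])$, because $\int\partial_xk\,dx=[c]$ for every $t$ and $\int(J\circ\gamma)'\,dt=[\gamma]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:flux}]
Choose an Abel--Jacobi map $J$.
By Lemma~\ref{le:push}, the crossed homomorphism $A_s+(g-1)F-g\,\FlJ$ vanishes on $N$.
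By Corollary~\ref{co:descend}, it vanishes on $\ISymps$.
On that group we therefore have
\[(g-1)(A_s-F)=g\,(A_s-\FlJ),\]
and Theorem~\ref{mt:jac} evaluates the right side.
\end{proof}

\subsection{Recovering extended flux maps}

\begin{proof}[Proof of Corollary~\ref{mc:ext}]
Let $F'$ be either of the two maps.
By Lemma~\ref{le:exists} and Theorems~\ref{mt:flux} and~\ref{mt:jac}, $F'$ agrees with $F_\theta$ on $\ISymps$, and hence on $N$.
By Corollary~\ref{co:descend}, there is $v\in H^1(\Sigma;\R)$ with $F'(\phi)=F_\theta(\phi)+\phi_*v-v$ for all $\phi\in\Symps$.
The right side is an extended flux map on all of $\Symp$.
\end{proof}

\section{The splitting via hyperbolic geometry}\label{se:hyp}

\subsection{Symmetric twists}
The following notion is Day's.

\begin{definition}\label{de:symm}
Let $t_a\in\Symp$ represent $T_a$ and be supported in an annular neighborhood of $a$.
It is \emph{symmetric} if, for each simple closed curve $b$, the cycle $b+\ai([b],[a])a-t_a(b)$ bounds a $2$--chain of area zero lying in the union of $b$ and the support of $t_a$.
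\end{definition}

The next lemma serves only to show that a map $\sigma$ as in Theorem~\ref{mt:split} exists.

\begin{lemma}
Every smooth simple closed curve $a$ has a symmetric twist.
\end{lemma}

\begin{proof}
Take coordinates $(x,y)\in[-r,r]\times\R/\Z$ near $a=\{x=0\}$ in which $\omega=dx\wedge dy$.
Let $t_a(x,y)=(x,y+u(x))$, where $u$ increases strictly from $0$ to $1$, is flat at $\pm r$, and satisfies $u(x)+u(-x)=1$.
Given $b$, put $n=\ai([b],[a])$, and choose a circle $a'=\{x=x_0\}$ transverse to $b$.
Cut $b$ along $a'$, and drag the arcs in the $y$--direction, by $u(x)$ where $x<x_0$ and by $u(x)-1$ where $x>x_0$.
This gives a chain with boundary $t_a(b)-b-na'$ and area $-n\big(\int_{-r}^ru\,dx-(r-x_0)\big)=-nx_0$.
Add $n$ times the annulus with boundary $a'-a$, whose signed area is $x_0$, and reverse the orientation.
\end{proof}

\subsection{The hyperbolic extended flux map}
Identify $U$ with the unit tangent bundle of $h$.
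The curvature of $h$ is constant and nonzero, so a constant multiple $\theta$ of the Levi-Civita connection form satisfies $d\theta=\pi^*\omega$.
This form vanishes along the velocity curve of any geodesic.
Let $F_h=F_\theta$ be the resulting extended flux map.

\begin{proposition}\label{pr:twist}
If $t_a$ is a symmetric symplectic Dehn twist about a simple closed $h$--geodesic $a$, then $F_h(t_a)=0$.
\end{proposition}

\begin{proof}
Let $W=[-1,1]\times S^1$ be an annulus with core $a=\{0\}\times S^1$ and coordinates $(x,y)$, containing the support of $t_a$ in its interior.
Let $b$ be a smooth simple closed curve.
Extend $\partial_y$ from $W$ to a vector field on $\Sigma$ with finitely many zeros, none of them on $b$.
On the complement $V$ of the zeros, its direction is a section $v\co V\to U$.
The form $\eta=v^*\theta$ is a primitive of $\omega$ on $V$, and $\int_a\eta=0$ because $v$ is tangent to the geodesic $a$.

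The mapping class group of an annulus is generated by the standard twist (\cite{fm}, Proposition~2.4).
So $t_a$ is isotopic, through diffeomorphisms supported in $W$, to a map of the form $(x,y)\mapsto(x,y+u(x))$, and such a map preserves $v$.
Hence $(t_a)_*v$ and $v$ are homotopic as sections over $V$.
It follows that the loops $t_a\circ v\circ b$ and $v\circ t_a\circ b$ are homotopic through lifts of $t_a\circ b$.
The form $d\theta=\pi^*\omega$ vanishes on this homotopy, so $\theta$ has the same integral over both loops.

Now apply~\eqref{eq:Ftheta} to the lift $v\circ b$, and let $C$ be the chain from Definition~\ref{de:symm}, which lies in $V$.
We get
\[F_h(t_a^{-1})([b])=\int_b\eta-\int_{t_a(b)}\eta=\int_C\omega-\ai([b],[a])\int_a\eta=0.\]
The classes $[b]$ span $H$, so $F_h(t_a^{-1})=0$, and therefore $F_h(t_a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:split}]
The zero set $B$ of the crossed homomorphism $F_h$ is a subgroup of $\Symp$, and it depends only on $h$.
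Since $F_h$ extends $\Fl$, we have $B\cap\Sympo=\Ham$.
So the homomorphism $B/\Ham\to\clM$ is injective.
By Proposition~\ref{pr:twist}, every $\sigma(\psi)$ lies in $B$.
Thus this homomorphism is an isomorphism, and $\hat\sigma_h$ is its inverse.
\end{proof}

Writing $\phi=\big(\phi\,\sigma([\phi])^{-1}\big)\sigma([\phi])$ gives $F_h(\phi)=\Fl\big(\phi\,\sigma([\phi])^{-1}\big)$.
So Day's hyperbolic metric extended flux map, which is defined by the right side, is $F_h$.

\begin{remark}\label{re:two}
Remark~5.1.11 of~\cite{day} offers a counterexample in genus two.
It is a lift $\phi\in\Sympo$ of the chain relation, whose flux is computed as $A_s(\phi)$ for a basepoint away from the twists.
But the two boundary curves of the chain are parallel to a single geodesic, and the basepoint lies between that geodesic and one of them.
So $\phi$ pushes the basepoint once around a parallel loop $\gamma$.
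By Lemma~\ref{le:push}, $A_s(\phi)$ and $\Fl(\phi)$ then differ by $g\,D^{-1}[\gamma]$.
This term accounts exactly for the value found there, the total area of $\Sigma$, and the flux itself is zero.
\end{remark}

\end{document}
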